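\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{One Potential Suffices -- A Short Analysis of Network Coding With Finite Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Random linear network coding (RLNC) stays order optimal when every relay codes over a single stored packet. Haeupler and M\'edard proved that this protocol spreads $k$ messages to $n$ nodes in $O(n/l+k)$ rounds, even if an adaptive adversary picks a new $l$-vertex-connected topology in each round. The difficulty is that a relay with one packet keeps losing information, and their proof accounts for these losses over the whole execution.

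This paper replaces that accounting by a computation about one round. We attach a potential to the network and show that, in expectation, sending multiplies it by at most $2n/q$ and compressing back to one packet multiplies it by at most $e$, where $q$ is the field size. Markov's inequality completes the proof. The argument gives explicit constants, works for polynomial instead of superpolynomial $q$, and lets the adversary see the packets before it picks the topology. It also extends to networks described by their isoperimetry or their cuts.
\end{abstract}

\section{Introduction}

In packetized RLNC~\cite{ho,chou} a node stores what it receives and transmits random linear combinations of it. Haeupler and M\'edard~\cite{HM} showed that a relay can make do with one stored packet, into which it mixes everything that arrives. Their central result~\cite[Lemma~VI.1]{HM} says that this finite memory protocol, FM-RLNC, delivers $k$ messages in $O(n/l+k)$ broadcast rounds in every adversarial dynamic network that stays $l$-vertex-connected. Their proof takes $q=n^{\omega(1)}$ and follows each direction of $\Fq^k$ through the execution. It sorts the rounds into successes, failures and multiple failures, and bounds the probability that $r$ nodes forget the direction together. It then shows that a slow execution contains many failures, and estimates the tail of their number.

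In this paper we prove the same theorem without any of these steps. We keep the directions and give each a weight that is exponential in the number of nodes ignorant of it. With the right base, any number of simultaneous losses is paid for by the single estimate $(1+1/n)^n\le e$, while connectivity gains a factor of about $q/n$ per round. No two rounds are ever considered together. The complete proof consists of Section~\ref{sec:weights} and the three paragraphs after Theorem~\ref{thm:main}, and uses no outside result. It needs only $q\ge 36n^2$, and for large $q$ it yields the exact worst-case stopping time. We then derive the two other upper bounds of~\cite{HM}, of which one is sketched there and the other is stated without proof. The second needs a mild condition on the cut value, and we show that some such condition is unavoidable.

\section{Related Work}

We recall the earlier analyses and indicate what we take from them.

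Finite memory coding was introduced by Lun et al.~\cite{lun}, who studied it along a path. The idea of testing the packets against one direction at a time, and then summing over all directions, is Haeupler's projection analysis~\cite{H}. It gives short proofs when memory is unlimited~\cite{H,HK,H12}, because knowledge of a direction is then never lost. Reference~\cite{HM} extends it to finite memory and is the work closest to ours. The elementary probabilities in our Lemma~\ref{lem:draw} appear there too, and we reprove them. Haeupler, Kim and M\'edard~\cite{HKM} show that finite memory coding is exactly optimal by a reduction to~\cite{ho}. That reduction requires topologies that are independent of the coding coefficients, so it does not cover an adaptive adversary. We know of no proof for the adaptive case other than that of~\cite{HM}.

Exponential potentials are a standard tool. Summing exponential weights over all threats that an opponent still has goes back to Erd\H{o}s and Selfridge~\cite{ES}, and bounding hitting times by an exponential drift is treated by Hajek~\cite{hajek}. Our contribution is the choice of weight for FM-RLNC and the resulting estimate for one round.

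\section{Multicast in Dynamic Networks}

We use the model of~\cite{HM}, which builds on~\cite{KLO,H}. There are $n\ge2$ nodes and $k\ge1$ messages, which are vectors over $\Fq$. Each message is initially placed at one or more nodes, its sources. An execution has \emph{finished} once every node has been given enough packets to decode all messages.

In each round $t$ of the \emph{synchronous broadcast model} every node draws one packet, an adversary picks a directed or undirected graph $G(t)$, and each packet is delivered to all out-neighbors of its sender. The adversary knows the entire past, and we also let it see the packets just drawn. This includes the adversary of~\cite{HM}, which must commit to $G(t)$ before they are drawn. A graph is \emph{(strongly) $l$-vertex-connected} if it remains (strongly) connected after any set of fewer than $l$ nodes is deleted.

\section{The FM-RLNC Protocols}

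A packet is a linear combination of the messages together with its coefficient vector, and we identify it with this vector in $\Fq^k$. Each node has $s\ge1$ \emph{working} packets, initially zero. As in~\cite[Section~V]{HM}, a source also keeps its own messages unchanged, message $i$ being the unit vector $e_i$. These and the working packets are the \emph{active} packets of the node. A round has two steps, and all draws are independent.

\emph{Sending.} A node transmits a uniform vector from the span of its active packets.

\emph{Mixing.} A node that has received packets updates its working packets and then drops the received ones. The \emph{recombinator} replaces each working packet by a uniform vector from the span of the active and received packets. The \emph{accumulator} adds to each working packet a uniform vector from the span of the received packets.

A node that wants to decode copies the incoming packets to an archive, which is never used for coding. It can decode once the packets it started with or received span $\Fq^k$. Everything below holds for both variants.

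\section{Weighting the Projections}\label{sec:weights}

In this section we define the potential. A \emph{direction} is a non-zero $\mu\in\Fq^k$, and a packet $c$ \emph{hits} $\mu$ if $\langle c,\mu\rangle\ne0$.

\begin{definition}
A node is \emph{blind} to $\mu$ if none of the packets it holds hits $\mu$. Here it holds its active packets and, between sending and mixing, the packets just received. A direction $\mu$ is \emph{open} if some node has neither started with nor received a packet that hits $\mu$.
\end{definition}

A set of vectors spans $\Fq^k$ exactly if it hits every direction. So the execution has finished exactly when no direction is open. A node that keeps $\mu$ open is blind to it, since it holds only combinations of what it was given. A source of a message $i$ with $\mu_i\ne0$ is never blind to $\mu$.

\begin{lemma}\label{lem:draw}
A node that is not blind to $\mu$ sends a packet that fails to hit $\mu$ with probability $1/q$, and turns blind by mixing with probability at most $q^{-s}$.
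\end{lemma}
\begin{IEEEproof}
If a subspace contains a packet that hits $\mu$, then $\langle c,\mu\rangle$ is uniform in $\Fq$ for a uniform $c$ in that subspace. This settles sending. It also shows that the $s$ new working packets have independent uniform inner products with $\mu$, except in an accumulator that received no packet hitting $\mu$. There the inner products do not change.
\end{IEEEproof}

We will give each open direction a \emph{weight} between $1$ and some $W$, and all other directions weight $0$. The \emph{potential} $\Phi$ is the sum of the weights. It starts below $q^kW$ and is at least $1$ until the execution has finished. Suppose that, whatever the past, one round multiplies the weight of each direction by at most $\lambda$ in expectation. Then Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr[\text{unfinished after $T$ rounds}]\le \E[\Phi]\le q^kW\lambda^T .
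\end{equation}

\section{Our Results}

We begin with the main theorem, which contains \cite[Lemma~VI.1]{HM}.

\begin{theorem}\label{thm:main}
Let every $G(t)$ be (strongly) $l$-vertex-connected, and let $s\ge1$ and $q\ge n$. Synchronous broadcast FM-RLNC is unfinished after $T$ rounds with probability at most
\[
q^{k+n/l}\,(6n/q)^T .
\]
In particular, if $q\ge36n^2$ and $d>0$, it finishes within $\lceil 2(n/l+k+d)\rceil$ rounds with probability at least $1-q^{-d}$.
\end{theorem}
\begin{IEEEproof}
Put $z=(q/n)^{1/l}$, so that $1\le z\le q/n$. Give an open direction $\mu$ the weight $z^b$, where $b$ is the number of nodes blind to it. We follow this weight through one round.

\emph{Sending.} The set $S$ of nodes that are not blind is non-empty. Except with probability $n/q$, every node of $S$ sends a packet that hits $\mu$. Then no out-neighbor of $S$ stays blind. Either no blind node is left and the weight becomes $0$, or the out-neighbors outside $S$ separate $S$ from a blind node and $b$ drops by at least $l$. In the exceptional case the weight still does not grow, because nothing is dropped in this step. The expected factor is therefore at most $z^{-l}+n/q=2n/q$.

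\emph{Mixing.} The nodes turn blind independently, each with probability at most $1/q$, and each that does multiplies the weight by $z$. The expected factor is at most $(1+z/q)^n\le(1+1/n)^n\le e$. So (\ref{eq:markov}) applies with $\lambda=6n/q$ and $W=z^n\le q^{n/l}$. Finally, $q\ge36n^2$ means $\lambda\le q^{-1/2}$.
\end{IEEEproof}

Taking $d=n/l+k$ gives $O(n/l+k)$ rounds with exponentially high probability, and the geometric tail gives the same order in expectation. If $q^\varepsilon\ge6n$ with $0<\varepsilon<1$, then $\lambda\le q^{\varepsilon-1}$ and the factor $2$ becomes $1/(1-\varepsilon)$. For the fields $q=n^{\omega(1)}$ of~\cite{HM} it is thus $1+o(1)$.

For large fields the potential loses nothing. An open direction has $1\le b\le n-1$, and its $q-1$ non-zero multiples are open too. So $\Phi$ starts at no more than $(q^k-1)z^{n-1}$ and is at least $(q-1)z$ until the end. This improves the bound to $2q^{k-1+(n-2)/l}(6n/q)^T$, which tends to $0$ as $q\to\infty$ already for
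\[
T=k-1+\lceil (n-1)/l\rceil .
\]
No smaller $T$ works. Join the nodes $i,j\in\{1,\dots,n\}$ whenever $|i-j|\le l$, and place all messages at node $1$. This node must send $k$ packets, and the last of them needs $\lceil(n-1)/l\rceil$ rounds to influence node $n$.

Remark: The proof tolerates two other readings of the protocol. First, sources need not keep their messages if one assumes, as~\cite{HM} does, that no direction is ever lost by all nodes. Giving lost directions weight $0$, we get the same bound for the event that the execution is unfinished and none was lost. Second, a recombinator may process its incoming packets one at a time. It then turns blind with probability at most $n/q$ per round, and the proof goes through with $z=(q/n^2)^{1/l}$ and $\lambda=6n^2/q$ for $q\ge n^2$.

We turn to the two further bounds of~\cite{HM}, which Theorem~\ref{thm:main} does not depend on. Their hypotheses concern windows of $\Delta$ rounds, so we apply (\ref{eq:markov}) to \emph{phases} of $\Delta$ rounds. Suppose that each of $N$ successive events has probability at most $p$ given everything before it, and that $M$ of them occur. Conditioning on one event at a time gives, for $y\ge1$,
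\begin{equation}\label{eq:moment}
\E[y^M]\le(1+yp)^N\le e^{Nyp}.
\end{equation}

\begin{definition}[Relaxed Isoperimetry~\cite{HM}]
A dynamic network has relaxed isoperimetry $H>0$ with window $\Delta$ if, for every node set $S$, flooding from $S$ during any $\Delta$ consecutive rounds reaches at least $\Delta H\min\{|S|,n-|S|\}$ nodes outside $S$.
\end{definition}

\begin{lemma}\label{lem:iso}
In such a network let $s\ge1$, $q\ge(41n\Delta)^2$ and $d>0$. With probability at least $1-q^{-d}$, synchronous broadcast FM-RLNC finishes within
\[
\frac8H\ln\Bigl(1+\frac{\Delta Hn}2\Bigr)+6\Delta(k+d)+\Delta
\]
rounds.
\end{lemma}
\begin{IEEEproof}
Let $\alpha=\Delta H$ and $m(i)=\min\{i,n-i\}$. Taking $|S|=n-1$ shows that $\alpha\le1$. For $0\le b<n$ define
\[
f(b)=\sum_{i=1}^b\frac2{1+\alpha m(i)}\le F:=\frac4\alpha\ln\Bigl(1+\frac{\alpha n}2\Bigr),
\]
where the bound follows by comparison with an integral. Every term is at most $2$. For $b\ge1$ let $r=\lceil\alpha m(b)\rceil\le b$. Each of the last $r$ indices $i$ has $1+\alpha m(i)\le1+\alpha m(b)+r-1\le2r$. Hence $f(b-r)\le f(b)-1$.

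Put $z=(q/(2n\Delta))^{1/3}$ and give an open direction with $b$ blind nodes the weight $z^{f(b)}$. Let $b'$ be the number of blind nodes one phase later. Let $M$ count the times in the phase that a node which is not blind sends a packet that fails to hit $\mu$, or turns blind. If $M=0$, the nodes that are not blind spread by flooding, so $b'\le b-r$. Otherwise $b'\le b+M$. In both cases
\[
f(b')\le f(b)-1+3M .
\]
By Lemma~\ref{lem:draw} and (\ref{eq:moment}) with $N=2n\Delta$, $p=1/q$ and $y=z^3$, the expected factor per phase is at most $e/z\le q^{-1/6}$. By (\ref{eq:markov}), the execution is unfinished after $P$ phases with probability at most $q^{k+F/3-P/6}$. Take $P=\lceil2F+6(k+d)\rceil$.
\end{IEEEproof}

For constant $\Delta$ this is the bound $O(\log(nH)/H+k)$ of \cite[Lemma~VI.3]{HM}, with the logarithm understood to be at least $1$.

The last result concerns the \emph{asynchronous single transfer model}. In each round the adversary assigns probabilities to the edges, and at most one edge is drawn accordingly. A fresh packet is then sent along it, or one each way if it is undirected. The \emph{min-average-cut} is at least $C>0$ if, for every non-empty proper subset $S$ of the nodes and any $\Delta$ consecutive rounds, the probabilities of the edges leaving $S$ add up to at least $\Delta C$.

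\begin{lemma}\label{lem:cut}
In such a network let $q=2$ and $s\ge\log_2(128\Delta/C)$. With probability at least $1-2^{-n}$, FM-RLNC finishes within $\Delta\lceil8(k+2n)/C\rceil$ rounds.
\end{lemma}
\begin{IEEEproof}
Give an open direction the weight $2^b$, and let $S$ be the set of nodes that are not blind at the start of a phase. The number of drawn edges that leave $S$ during the phase is at most $\Delta$ and has mean at least $\Delta C$. So it is positive with probability at least $C$. Let $A$ be the event that it is positive and that, on the first such edge, the sender in $S$ is blind or sends a packet that hits $\mu$. Lemma~\ref{lem:draw} gives $\Pr[A]\ge C/2$.

Let $M$ count the times a node turns blind in the phase, and let $b'$ be the final number of blind nodes. Always $b'\le b+M$, and $b'\le b-\mathbf 1_A$ if $M=0$. Therefore
\[
2^{b'-b}\le2^{-\mathbf 1_A}4^M\le2^{-\mathbf 1_A}+4^M-1 .
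\]
At most two nodes mix per round, so (\ref{eq:moment}) gives $\E[4^M]\le e^{8\Delta2^{-s}}\le e^{C/16}\le1+C/8$. The expected factor per phase is thus at most $1-C/4+C/8$. By (\ref{eq:markov}), the execution is unfinished after $P\ge8(k+2n)/C$ phases with probability at most $2^{k+n}e^{-CP/8}\le2^{-n}$.
\end{IEEEproof}

For $k=n$, constant $\Delta$ and $C\ge n^{-O(1)}$ this is \cite[Lemma~VI.4]{HM}: logarithmically many packets give time $O(n/C)$. That lemma states no condition on $C$, but one is needed. Place all messages at $x_0$ on a directed cycle $x_0,x_1,\dots,x_{n-1}$ whose edges have probability $C\le1/(2n)$ each, and fix $\mu$. Whenever $x_1$ is not blind, let the adversary add $1/2$ to the edge $x_0x_1$. In each round $x_1$ then stops being blind with probability at most $C$, and turns blind again with probability at least $2^{-s-2}$. So it is not blind in at most $2^{s+2}CT$ of the first $T$ rounds in expectation, and $x_2$ receives a packet hitting $\mu$ with probability at most $2^{s+2}C^2T$. This is $o(1)$ if $T=O(n/C)$, $s=O(\log n)$ and $C=n^{-\omega(1)}$.

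\section{Conclusion}

This paper derives the $O(n/l+k)$ stopping time of network coding with one packet per relay from two estimates for a single round. They also explain why so little memory is enough. Compressing to one packet costs a constant factor in the potential, and a round of broadcasts gains a power of $q$. Other notions of connectivity are handled by changing the weight, as Lemmas~\ref{lem:iso} and~\ref{lem:cut} illustrate.

\end{document}
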